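\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\greedy}{\mathsf{Greedy}}
\newcommand{\eps}{\varepsilon}
\newcommand{\elements}{\mathcal E}
\newcommand{\sets}{\mathcal S}
\newcommand{\cov}{\mathcal C}

\title{A Short Proof of the Almost Optimal Streaming Bounds\\ for Coverage Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bateni, Esfandiari and Mirrokni showed that streaming algorithms with little memory can nearly match the greedy guarantees for maximum coverage, set cover with outliers, and set cover, even when set--element pairs arrive in arbitrary order. We give a short, self-contained proof of their theorem. For an instance with $n$ sets and $m$ elements, the proof has two independent parts.
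\begin{enumerate}
\item We analyze their $\tilde O(n)$-size sketch for maximum coverage with one random solution and one application of the Chernoff bound. Neither the algorithm nor the analysis guesses the optimum or the sampling rate.
\item We solve set cover with $\lambda$ outliers from a single sample, in which later elements store fewer edges. This also lowers the space from $\tilde O(n/\lambda^3)$ to $\tilde O(n/\lambda)$. Set cover follows by repetition.
\end{enumerate}
\end{abstract}

\section{Introduction}

Coverage problems ask for a few sets with a large union. When the input is a stream of membership pairs, an algorithm may never see a set in one piece. Bateni, Esfandiari and Mirrokni~\cite{BEM} overcame this with a sketch that is easy to describe: take elements in random order, keep a bounded number of pairs for each, and stop when a budget is used up. The sketch has since been carried over to sliding windows~\cite{EMMZ} and to streams with deletions~\cite{Ene}.

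Its analysis is harder than its description, because the stopping point depends on the sample. The proof in~\cite{BEM} identifies an ideal sampling rate in terms of the unknown optimum, shows that the sketch reaches this rate, and then traps the sketch between two consecutive rates of a geometric grid. The set cover results are built on top of this analysis.

In this paper we prove their main theorem without these steps. We begin with the definitions and the two textbook facts that the proof uses.

\subsection{Preliminaries}

\paragraph{Coverage problems.}
An instance is a bipartite graph $G$ between a family $\sets$ of $n\ge2$ sets and a ground set $\elements$ of $m$ elements, with edges denoting membership. As in~\cite{BEM}, every element lies in some set. We write $|G|$ for the number of edges, $\cov_G(S)$ for the number of elements adjacent to $S\subseteq\sets$, and $\opt_k(G)=\max_{|S|\le k}\cov_G(S)$. There are at most $n^k$ nonempty families of at most $k$ sets.

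For $1\le k\le n$, an \emph{$\alpha$-approximate solution to $k$-cover} is a family $S$ with $|S|\le k$ and $\cov_G(S)\ge\alpha\,\opt_k(G)$. \emph{Set cover} asks for few sets covering all elements; let $k^*$ be the minimum number. \emph{Set cover with $\lambda$ outliers} allows $\lambda m$ elements to stay uncovered, and its approximation ratio is also measured against $k^*$.\footnote{This is the benchmark in the proof of~\cite[Theorem~3.3]{BEM} and in~\cite{ER}. It cannot be replaced by the least number of sets covering $(1-\lambda)m$ elements. If we add $m/2$ elements, each in a new singleton set, then for $\lambda=1/3$ that number equals the original $k^*$, and estimating $k^*$ within a constant factor in one pass takes $\tilde\Omega(nm)$ space~\cite{AKL}.}

\paragraph{Streaming model.}
In the \emph{edge-arrival} model of~\cite{BEM}, the algorithm knows $\sets$ and $\elements$ as lists of names, say $\{1,\dots,n\}$ and $\{1,\dots,m\}$. Each pass presents the edges in an arbitrary order. We count space in words of $O(\log nm)$ bits, and $\tilde O$ hides factors polylogarithmic in the parameters.

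\paragraph{Two standard facts.}
Let $\greedy(j,G)$ be the family obtained by adding, $j$ times, a set that covers the most new elements. Each step closes at least a $1/\ell$ fraction of the gap to $\opt_\ell(G)$, so for all $j,\ell\ge1$ we have~\cite{NWF}
\begin{equation}\label{eq:greedy}
\cov_G(\greedy(j,G))\ge(1-e^{-j/\ell})\,\opt_\ell(G).
\end{equation}
Next, draw a fixed number of elements uniformly at random, with or without replacement. Let $X$ count the draws that fall in a fixed subset of $\elements$, and let $\mu=\E[X]$. We use the Chernoff--Hoeffding bound~\cite{Hoe} in the form
\begin{equation}\label{eq:chernoff}
\Pr\big[\,|X-\mu|\ge\theta\mu+a\,\big]\le 2e^{-\theta a}\qquad(0<\theta\le1,\ a>0).
\end{equation}

\subsection{Related work}

The closest work is~\cite{BEM} itself. The sketch in Section~\ref{sec:sketch} is theirs, and so is the idea of mixing random sets into an optimal solution to show that capping degrees is harmless.

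McGregor and Vu~\cite{MV} independently obtained the $k$-cover result. They present it for set arrivals and note that their approach also works for edge arrivals. Their space depends on $\eps$ as $\eps^{-2}$, which is better than the $\eps^{-3}$ of~\cite{BEM} and of this paper. They run a thresholded greedy algorithm on a subsample for each of $O(\log m)$ guesses of the optimum, abort the runs that grow too large, and choose among the others with distinct-elements sketches. Epasto et al.~\cite{EMMZ} also keep one sketch for each guess of the optimum, while Ene et al.~\cite{Ene} invoke the sketching theorem of~\cite{BEM} as a black box.

Sampling until an edge budget is reached goes back at least to Borgs et al.~\cite{BBCL}, who also relate the number of edges to the optimum. Their samples are not capped, and their budget is larger by a factor of about $k$. A union bound over all possible sample sizes is a standard way to handle a stopping rule.

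For set cover, Demaine et al.~\cite{DIMV} introduced the combination of covering a random sample of elements and using random sets for the elements of high degree. Repeating such a step on the uncovered elements is the scheme of~\cite{DIMV,HIMV,BEM}, and we follow it. Assadi and Sundaresan~\cite{AS} recently showed that a logarithmic approximation in a constant number $p$ of passes needs $\tilde\Omega(nm^{1/p})$ space.

\subsection{Results and techniques}

\subsubsection{Streaming results}

The following is Theorem~1.1 of~\cite{BEM}, with sharper space bounds in the last two items; see Table~\ref{tab}.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$. In the edge-arrival model, each of the following can be computed with probability at least $1-\frac1n$:
\begin{itemize}
\item (Theorem~\ref{thm:kcover}) a $(1-\frac1e-\eps)$-approximation for $k$-cover, in one pass and $\tilde O(n/\eps^3)$ space;
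\item (Theorem~\ref{thm:outliers}) a $(1+\eps)\ln\frac1\lambda$-approximation for set cover with $\lambda$ outliers, in one pass and $\tilde O(n/(\eps^3\lambda))$ space;
\item (Theorem~\ref{thm:setcover}) a $(1+\eps)\ln m$-approximation for set cover, in $p$ passes and $\tilde O(nm^{2/p}/\eps^3+m)$ space.
\end{itemize}
\end{theorem}

As in~\cite{BEM}, the second item assumes $\ln\frac1\lambda\ge1$ and the third assumes $\ln m\ge1$. For fixed $\eps$, the algorithms run in time polynomial in $n$, $m$ and $1/\lambda$. The lower bounds in~\cite{BEM} are separate results, which we do not revisit.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Problem & Credit & Passes & Space (fixed $\eps$) & Geometric grids used\\
\hline\hline
$k$-cover & \cite{BEM} & 1 & $\tilde O(n)$ & sampling rate\\
$k$-cover & \cite{MV} & 1 & $\tilde O(n)$ & $\opt_k$\\
$k$-cover & Here & 1 & $\tilde O(n)$ & none\\
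\hline
Set cover with outliers & \cite{BEM} & 1 & $\tilde O(n/\lambda^3)$ & sampling rate, $k^*$\\
Set cover with outliers & Here & 1 & $\tilde O(n/\lambda)$ & none\\
\hline
Set cover & \cite{BEM} & $2r-1$ & $\tilde O(nm^{3/(r+2)}+m)$ & sampling rate, $k^*$\\
Set cover & Here & $2r-1$ & $\tilde O(nm^{1/r}+m)$ & none\\
\hline
\end{tabular}
\caption{Proofs of the approximation ratios in Theorem~\ref{thm:main}. The last column lists the unknown quantities that the algorithm or its analysis has to discretize.}
\label{tab}
\end{table}

\subsubsection{Sketching technique}

Two observations shorten the analysis of the $k$-cover sketch. First, the random solution that justifies the degree cap also shows that a capped graph with many edges has a large optimum. Second, the Chernoff bound can be applied to all prefixes of the random order at once, with an additive error that does not depend on the prefix. By the first observation, this error is small compared with the optimum \emph{of the sketch itself}, so we never need to know where the sampling stops. One lemma thus replaces Lemmas~2.2--2.6 of~\cite{BEM} and the grid argument that follows them. Their sketching theorem, with its original parameters, is a corollary.

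For set cover, a cover of size $k$ calls for a number of sampled elements proportional to $k$, each with a number of edges proportional to $n/k$. We meet this demand for all $k$ at once by sampling $n$ equal blocks of elements and giving the $k$-th block a cap proportional to $n/k$. The total size is a harmonic sum. We have not seen this arrangement elsewhere. Its analysis does not use the sketching theorem.

\subsection{Organization}

Section~\ref{sec:sketch} analyzes the sketch and Section~\ref{sec:streaming} gives the three algorithms, which completes the proof of Theorem~\ref{thm:main}. The appendix recalls the derivation of~\eqref{eq:chernoff} and checks the parameters of~\cite{BEM}.

\section{Sketching for coverage problems}\label{sec:sketch}

To \emph{cap an instance at $D$} is to keep exactly $\min(\deg v,D)$ edges of each element $v$. The choice of edges is arbitrary, and may depend on the random order below.

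\begin{definition}[\cite{BEM}]\label{def:sketch}
Let $D$ and $B$ be positive integers. List the elements in a uniformly random order $v_1,\dots,v_m$, and let $G_j$ be the subgraph of $G$ induced by $\sets$ and $v_1,\dots,v_j$. Let $t$ be the least index with $\sum_{i\le t}\min(\deg v_i,D)\ge B$, or $t=m$ if there is none. The sketch $H(D,B)$ is $G_t$ capped at $D$.
\end{definition}

Every element contributes an edge, so $t\le\min(B,m)$. The next lemma contains all that we need to know about capping.

\begin{lemma}\label{lem:cap}
Let $\eps\in(0,1)$, let $F$ be an instance with $n$ sets, and let $H$ be $F$ capped at an integer $D\ge\frac{n\ln(1/\eps)}{\eps k}$. Then
\[
\opt_k(H)\ge(1-\eps)\max\big\{\opt_k(F),\,|H|/D\big\}.
\]
\end{lemma}

\begin{proof}
Write an optimal solution for $F$ in $k$ slots. Independently overwrite each slot, with probability $\eps$, by a uniformly random set. The resulting family $R$ has at most $k$ sets, so $\opt_k(H)\ge\E[\cov_H(R)]$.

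An element of degree $d\le D$ in $H$ is covered in $H$ by one of the random sets with probability
\[
1-\Big(1-\frac{\eps d}{n}\Big)^k\ \ge\ 1-e^{-\eps kd/n}\ \ge\ 1-\eps^{d/D}\ \ge\ (1-\eps)\frac dD,
\]
where the last step uses the concavity of $1-\eps^x$ on $[0,1]$. Summing over the elements gives $\E[\cov_H(R)]\ge(1-\eps)|H|/D$.

Now take an element that the optimal solution covers in $F$. If $d=D$, we have just seen that $R$ covers it in $H$ with probability at least $1-\eps$. If $d<D$, it has kept all its edges, and a slot that covered it is left alone with probability $1-\eps$. Hence $\E[\cov_H(R)]\ge(1-\eps)\opt_k(F)$.
\end{proof}

We can now transfer solutions from the sketch to the input.

\begin{theorem}\label{thm:sketch}
Let $\eps,\delta\in(0,1)$, and let $H=H(D,B)$ with
\[
D\ge\frac{n\ln(1/\eps)}{\eps k},\qquad B\ge\frac{2D}{\eps^2}\ln\frac{2Dn^k}{\eps^2\delta}.
\]
With probability at least $1-\delta$, for every $\alpha\in[0,1]$, every $\alpha$-approximate solution to $k$-cover on $H$ is $(\alpha-5\eps)$-approximate on $G$.
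\end{theorem}

\begin{proof}
Put $L=\eps^2B/D$. By~\eqref{eq:chernoff} and a union bound, the inequality
\begin{equation}\label{eq:prefix}
\Big|\cov_{G_j}(S)-\frac jm\cov_G(S)\Big|\le\eps\,\frac jm\cov_G(S)+\eps\,\frac BD
\end{equation}
holds for all $j\le\min(B,m)$ and all $S$ with $|S|\le k$, except with probability at most
\[
2Bn^ke^{-L}=\frac{2Dn^k}{\eps^2}\,Le^{-L}\le\frac{2Dn^k}{\eps^2}\,e^{-L/2}\le\delta .
\]
Assume that it holds, take $j=t$, and set $Z=\max\{\opt_k(G_t),|H|/D\}$. We may replace $B/D$ by $Z$ in~\eqref{eq:prefix}: either $|H|\ge B$, or $t=m$ and the left side is zero.

Let $S$ be $\alpha$-approximate on $H$, and let $O$ be optimal on $G$. Lemma~\ref{lem:cap} gives $\cov_{G_t}(S)\ge\cov_H(S)\ge\alpha(1-\eps)Z$, while $\cov_{G_t}(O)\le Z$ by the definition of $Z$. So~\eqref{eq:prefix} yields
\[
(1+\eps)\frac tm\cov_G(S)\ge(\alpha-2\eps)Z
\qquad\text{and}\qquad
(1-\eps)\frac tm\cov_G(O)\le(1+\eps)Z .
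\]
We may assume $\alpha>5\eps$. Dividing the first inequality by the second gives
\[
\frac{\cov_G(S)}{\cov_G(O)}\ge(\alpha-2\eps)\frac{1-\eps}{(1+\eps)^2}\ge(\alpha-2\eps)(1-3\eps)\ge\alpha-5\eps.\qedhere
\]
\end{proof}

The sketch $H_{\le n}(k,\eps_0,\delta'')$ of~\cite{BEM} is $H(D,B)$ for a particular choice of $D$ and $B$. Substituting this choice (Appendix~\ref{app}) gives their sketching theorem. We do not need it below.

\begin{corollary}[{\cite[Theorem~2.7]{BEM}}]\label{cor:bem}
Let $\delta''\ge1$. With probability at least $1-3e^{-\delta''}$, every $\alpha$-approximate solution to $k$-cover on $H_{\le n}(k,\eps_0,\delta'')$ is $(\alpha-12\eps_0)$-approximate on $G$.
\end{corollary}

\section{The streaming setting}\label{sec:streaming}

For $k$-cover it remains to build the sketch in one pass. Algorithm~\ref{alg:kcover} does this essentially as in~\cite{BEM}: it starts with enough elements and drops the last one whenever the others fill the budget.

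\begin{algorithm}[ht]
\textbf{Input:} A stream of the edges of $G$, an integer $k$, and $\eps\in(0,1]$.\\
\textbf{Output:} A family of at most $k$ sets.
\begin{algorithmic}[1]
\STATE Let $D,B$ be the least integers allowed by Theorem~\ref{thm:sketch} for accuracy $\eps/5$ and $\delta=1/n$.
\STATE Set $j=\min(B,m)$ and draw $v_1,\dots,v_j$ from $\elements$ uniformly without replacement.
\FOR{each arriving edge}
\STATE Store it if its element is among $v_1,\dots,v_j$ and has fewer than $D$ stored edges.
\WHILE{$v_1,\dots,v_{j-1}$ together have at least $B$ stored edges}
\STATE Delete $v_j$ and its edges, and decrease $j$ by one.
\ENDWHILE
\ENDFOR
\RETURN $\greedy(k,H)$, where $H$ is the stored graph.
\end{algorithmic}
\caption{$k$-cover}\label{alg:kcover}
\end{algorithm}

\begin{theorem}\label{thm:kcover}
Algorithm~\ref{alg:kcover} uses $\tilde O(n/\eps^3)$ space. With probability at least $1-\frac1n$ it returns a $(1-\frac1e-\eps)$-approximate solution to $k$-cover on $G$.
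\end{theorem}

\begin{proof}
Let $t$ be as in Definition~\ref{def:sketch}. The elements $v_1,\dots,v_{t-1}$ never have $B$ stored edges together, so $j\ge t$ throughout. Hence each $v_i$ with $i\le t$ ends with $\min(\deg v_i,D)$ edges, and the inner loop then leaves $j=t$. The stored graph is therefore $H(D,B)$, and the guarantee follows from~\eqref{eq:greedy} and Theorem~\ref{thm:sketch}. The memory holds at most $B$ elements and $B+D$ edges, and $B+D=\tilde O(Dk/\eps^2)=\tilde O(n/\eps^3)$.
\end{proof}

We turn to set cover with outliers. Here the sample and the caps are fixed before the stream begins, and nothing is ever deleted. An element drawn several times is treated as several elements.

\begin{algorithm}[ht]
\textbf{Input:} A stream of the edges of $G$, $\eps\in(0,1]$, $\lambda\in(0,\frac1e]$, and $\delta\in(0,1)$.\\
\textbf{Output:} A family of at most $(1+\eps)k^*\ln\frac1\lambda$ sets.
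\begin{algorithmic}[1]
\STATE Set $\gamma=\eps/8$, $\Lambda=\ln\frac1\lambda$, $s=\big\lceil\frac{16\Lambda}{\gamma^2\lambda}\ln\frac{2n}{\delta}\big\rceil$, and $D_k=\big\lceil\frac{n}{\gamma k}\ln\frac1{\gamma\lambda}\big\rceil$ for $1\le k\le n$.
\STATE Draw $n$ blocks of $s$ elements each, uniformly and independently.
\STATE During the pass, store for each element of block $k$ its first $D_k$ edges (all, if it has fewer).
\FOR{$k=1,\dots,n$}
\STATE Let $H_k$ be the stored graph on the $ks$ elements of the first $k$ blocks.
\STATE If $\gamma k\ge1$, let $S_k=\greedy(\lfloor(1+\eps)\Lambda k\rfloor,H_k)$. Otherwise let $S_k$ be an optimal solution to $k$-cover on $H_k$, found by enumeration.
\IF{$S_k$ leaves at most $(1-\gamma)\lambda ks$ elements of $H_k$ uncovered}
\RETURN $S_k$
\ENDIF
\ENDFOR
\end{algorithmic}
\caption{Set cover with $\lambda$ outliers}\label{alg:outliers}
\end{algorithm}

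\begin{theorem}\label{thm:outliers}
Algorithm~\ref{alg:outliers} uses $\tilde O(n/(\eps^3\lambda))$ space and always returns a family of at most $(1+\eps)k^*\ln\frac1\lambda$ sets. With probability at least $1-\delta$, this family leaves fewer than $\lambda m$ elements of $G$ uncovered.
\end{theorem}

\begin{proof}
The number of stored edges is at most $s\sum_kD_k=\tilde O(sn/\gamma)=\tilde O(n/(\eps^3\lambda))$.

\emph{Size.} Since $|S_k|\le(1+\eps)\Lambda k$, it suffices to show that the test succeeds for $k=k^*$. Each element of $H_k$ has either all its edges or at least $D_k$ of them. If $\gamma k<1$, then $D_k\ge n$, no edge is lost, and $S_k$ covers $H_k$.

Otherwise, add $\lceil\gamma k\rceil$ independent uniformly random sets to a minimum cover of $G$. The result covers in $H_k$ every element that has all its edges, and misses any other element with probability at most $e^{-\gamma kD_k/n}\le\gamma\lambda$. So some $\ell\le(1+2\gamma)k$ sets cover at least a $1-\gamma\lambda$ fraction of $H_k$. As $\gamma\le\frac18$ and $\Lambda\ge1$, the number of greedy steps is at least
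\[
(1+7\gamma)\Lambda k\ \ge\ (1+4\gamma)\Lambda\ell\ \ge\ (\Lambda+4\gamma)\ell .
\]
By~\eqref{eq:greedy}, the fraction left uncovered is at most $\gamma\lambda+\lambda e^{-4\gamma}\le\gamma\lambda+\lambda(1-2\gamma)=(1-\gamma)\lambda$.

\emph{Coverage.} Fix $k$ and a family $S$ that misses at least $\lambda m$ elements of $G$. The number $X$ of draws in the first $k$ blocks that fall on these elements has mean $\mu\ge\lambda ks$. These draws are uncovered in $H_k$ too, so $S$ can pass the $k$-th test only if $X\le(1-\gamma)\mu$. By~\eqref{eq:chernoff} with $\theta=\gamma/2$ and $a=\gamma\mu/2$, this has probability at most
\[
2e^{-\gamma^2\lambda ks/4}\le2\Big(\frac{\delta}{2n}\Big)^{4\Lambda k}.
\]
There are at most $n^{3\Lambda k}$ candidates for $S_k$, since $1\le|S_k|\le3\Lambda k$. So the $k$-th test accepts such a family with probability at most $2(\delta/2n)^{\Lambda k}\le\delta/n$. Summing over $k$ finishes the proof.
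\end{proof}

Taking $\delta=1/n$ gives the second item of Theorem~\ref{thm:main}. The enumeration, which involves fewer than $8/\eps$ sets, only serves to avoid rounding up. If we use $\lceil(1+\eps)\Lambda k\rceil$ greedy steps for every $k$, the same proof gives at most $\lceil(1+\eps)\Lambda k^*\rceil$ sets, in time polynomial in $1/\eps$ as well.

Finally, repeating Algorithm~\ref{alg:outliers} covers every element.

\begin{theorem}\label{thm:setcover}
Let $\eps\in(0,1]$ and let $r$ be an integer with $1\le r\le\ln m$. A set cover of size at most $(1+\eps)k^*\ln m$ can be found with probability at least $1-\frac1n$, in $2r-1$ passes and $\tilde O(nm^{1/r}/\eps^3+m)$ space.
\end{theorem}

\begin{proof}
Keep the set $U$ of uncovered elements in memory. In each of $r$ rounds, or until $U$ is empty, run Algorithm~\ref{alg:outliers} on the instance restricted to $U$, with $\lambda=m^{-1/r}\le1/e$ and $\delta=1/(nr)$, and add its output to the solution. Between rounds, use one pass to update $U$.

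Each restricted instance has a cover of size at most $k^*$, so the solution has at most $r(1+\eps)k^*\ln\frac1\lambda=(1+\eps)k^*\ln m$ sets. With probability at least $1-\frac1n$ all rounds succeed, and then fewer than $\lambda^rm=1$ elements remain uncovered.
\end{proof}

Given $p$ passes, take $r=\min(\lceil p/2\rceil,\lfloor\ln m\rfloor)$. Then $2r-1\le p$ and $m^{1/r}\le\max(m^{2/p},e^2)$. This proves the third item of Theorem~\ref{thm:main}.

\section{Conclusion}

The three streaming results of~\cite{BEM} follow from the greedy bound, the Chernoff bound, and the fact that random sets cover elements of high degree. For $k$-cover, the simplification comes from charging the sampling error to the optimum of the sketch. For set cover, it comes from letting the degree cap decrease along the sample. Our set cover algorithm spends every second pass marking covered elements. This accounts for the gap between its exponent $2/p$ and the exponent $1/p$ in the lower bound of~\cite{AS}, and we do not know whether these passes can be saved under edge arrivals.

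\appendix

\section{Omitted proofs for the sketching technique}\label{app}

\begin{proof}[Derivation of~\eqref{eq:chernoff}]
For draws with replacement and $|x|\le1$, we have $\E[e^{x(X-\mu)}]\le e^{(e^x-1-x)\mu}\le e^{x^2\mu}$. The same holds without replacement, because passing to draws without replacement cannot increase the expectation of a continuous convex function of $X$~\cite[Theorem~4]{Hoe}. Markov's inequality with $x=\pm\theta$ bounds each tail by $e^{\theta^2\mu-\theta(\theta\mu+a)}=e^{-\theta a}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bem}]
The claim is trivial unless $\eps_0<\frac1{12}$ and $m\ge2$. Sorting by the independent uniform hash values of~\cite{BEM} gives a uniformly random order. Thus $H_{\le n}=H(D,B)$, where $D$ is $D_0=\frac{n\ln(1/\eps_0)}{\eps_0k}$ rounded in either direction, and
\[
B=\Big\lceil\frac{24n\beta\ln(1/\eps_0)\ln n}{(1-\eps_0)\eps_0^3}\Big\rceil,\qquad \beta=\delta''\ln\log_{1/(1-\eps_0)}m .
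\]
(The base is printed as $1-\eps_0$ in~\cite{BEM}, which would make the inner logarithm negative.) Bernoulli's inequality gives $\log_{1/(1-\eps_0)}2\ge\frac1{2\eps_0}\ge\eps_0^{-1/2}>e$. Hence $\beta\ge\delta''\ge1$ and $\beta\ge\frac12\ln\frac1{\eps_0}$.

Take $\eps=2\eps_0$ and $\delta=e^{-\delta''}$. Since $D_0/2\le D\le2D_0$, the condition on $D$ in Theorem~\ref{thm:sketch} holds, and $2D/\eps^2\le n/\eps_0^4$. The condition on $B$ holds because
\[
\ln\frac{2Dn^k}{\eps^2\delta}\le(k+1)\ln n+4\ln\frac1{\eps_0}+\delta''\le2k\ln n+9\beta\le24k\beta\ln n\le\frac{\eps^2B}{2D}.
\]
Theorem~\ref{thm:sketch} now gives the ratio $\alpha-10\eps_0$ with probability at least $1-e^{-\delta''}$.
\end{proof}

\end{document}
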